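\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{herbrand}{Herbrand's theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\NP}{\mathcal N}
\newcommand{\OK}{\mathcal O_K}

\title{A Short Proof of the Dynamical Analogue\\ of Sen's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sing proved that a tamely ramification-stable branch of a $p$-adic polynomial generates an arithmetically profinite extension, and that the fields along the branch are elementary subfields, spaced in arithmetic progression. We give a short proof which uses only part of the hypothesis. Instead of calculating and composing Hasse-Herbrand functions, we follow one automorphism up the branch, and show that its ramification number never changes after the first level that it moves. We also recover Sing's corollary on polynomials which are post-critically bounded or of prime degree, and find the change of index in that case explicitly.
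\end{abstract}

\section{Introduction}

Sen's theorem says that the ramification filtration of a $p$-adic Lie extension keeps pace with its Lie filtration~\cite{Sen}. Sing~\cite{Sing} found a counterpart in arithmetic dynamics. There one takes a polynomial $P(x)$ over a $p$-adic field $K$ which reduces to $x^q$, and a branch $\alpha_0,\alpha_1,\dots$ of successive preimages under $P$. The Lie filtration is replaced by the tower $K_n=K(\alpha_n)$, with union $K_\infty$ (see Section~\ref{SectNotation} for notation).

Sing's theorem concerns \textit{tamely ramification-stable} branches. By definition, these have the following three properties.
\begin{enumerate}[\indent(R1)]
\item For all $n\geq 0$, the extension $K_n/K$ is totally ramified of degree $q^n$, and the normalized valuation of $\alpha_n$ in $K_n$ is a fixed integer $d$ prime to $p$.
\item For all $n\geq 1$, the Newton polygon $\NP_n$ of $P(x+\alpha_n)-\alpha_{n-1}$ has the same number $V$ of vertices.
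\item For all $n\geq 2$, the vertices of the Hasse-Herbrand function of $K_n/K_{n-1}$ lie strictly to the right of those of the Hasse-Herbrand function of $K_{n-1}/K_{n-2}$.
\end{enumerate}
The definition in~\cite[Section 3]{Sing} also prescribes formulas for the coordinates of all these vertices. We will not assume or use those formulas.

\begin{restatable}{theorem}{TheoremMain}\label{TheoremMain}
If the branch satisfies \textup{(R1)--(R3)}, and in particular if it is tamely ramification-stable, then $K_\infty/K$ is arithmetically profinite and, for all $n\geq 0$,
$$K_n=K_\infty^{((V-1)n+1)}.$$
\end{restatable}

The idea is to study one automorphism $\sigma$ at a time, through the numbers
$$i_n(\sigma)=v_n\left(\frac{\sigma\alpha_n}{\alpha_n}-1\right),$$
where $v_n$ is the normalized valuation of $K_n$. Suppose that $\alpha_n$ is the first member of the branch which $\sigma$ moves. At each later level $m$, condition (R3) forces $\sigma\alpha_m$ to lie outside the smallest disk containing the preimages of $\alpha_{m-1}$. It is then equally far from all $q$ of them, and this gives $i_m(\sigma)=i_{m-1}(\sigma)$. So the size of $i_m(\sigma)$ records how much of the branch $\sigma$ fixes, which is the comparison of filtrations that we want. Arithmetic profiniteness then comes from the chain rule, since the derivative of the $n$th iterate of $P$ is divisible by $\pi_K^n$.

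The hypotheses can also be verified quickly for the two families treated in~\cite{Sing}, and the verification shows that $V=r+1$ when $q=p^r$.

\begin{restatable}{corollary}{CorollaryMain}\label{CorollaryMain}
Suppose that $P(x)$ has degree $p$ or is post-critically bounded, and that the eventual value $d$ of $v_n(\alpha_n)$ is prime to $p$. Then $K_\infty/K$ is arithmetically profinite. For all sufficiently large $N$, with elementary subfields taken over $K_N$,
$$K_n=K_\infty^{(r(n-N)+1)}\qquad\text{for all } n\geq N.$$
\end{restatable}

\subsection{Prior work.}

The theorem and the corollary are Sing's, apart from the weaker hypothesis and the value of $V$. Sing determines the vertices of $\NP_n$, main terms and error terms included, and converts them into the Hasse-Herbrand function of $K_n/K_{n-1}$ by extracting $d$th roots after an unramified base change. These functions are composed inductively, and the vertex formulas are used to estimate the altitudes of the composites. A criterion of Wintenberger~\cite{Wintenberger} and a comparison of degrees finish the proof. Our argument dispenses with these steps. Its only input from ramification theory is Herbrand's theorem, and it checks arithmetic profiniteness from the definition.

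For a uniformizing base point, Cais, Davis, and Lubin~\cite{CDL} proved arithmetic profiniteness by composing Hasse-Herbrand functions, and Hamblen and Jones~\cite{HJ} applied their criterion to rational maps. For such base points in degree $p$, Cais and Liu~\cite[Lemma 3.1.1]{CL} treat the tower as a succession of elementary extensions. Poyeton~\cite{Poyeton} uses period rings to treat strict arithmetic profiniteness for other base points of positive valuation. Barcau and Pa\c{s}ol~\cite{BP} prove the weaker property of deep ramification for a much larger class of branches. These last two papers do not identify the elementary subfields.

Our three lemmas have classical roots. Lemma~\ref{LemmaTame} is a standard computation in the Galois case (compare~\cite[IV, \S2]{Serre}), and it replaces Sing's comparison of $\alpha_n$ with a uniformizer. In Lemma~\ref{LemmaTransport} we evaluate a minimal polynomial at a conjugate, as in Tate's proof of~\cite[IV, Proposition 3]{Serre}. That ramification numbers eventually stabilize in a tower already known to be arithmetically profinite is familiar from the field of norms~\cite{Wintenberger}. The divisibility of derivatives of iterates in Lemma~\ref{LemmaDeep} is also used in~\cite[Lemma 2.1]{BP}.

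\subsection{Outline of the paper.}

Section 2 recalls Herbrand's theorem and proves the three lemmas. Section 3 deduces Theorem~\ref{TheoremMain}. Section 4, which is not needed for the theorem, proves Corollary~\ref{CorollaryMain} and works out an example.

\subsection{Notation.}\label{SectNotation}

\begin{enumerate}[\indent--]
\item $K$ is a complete discretely valued field of characteristic zero, whose residue field is perfect of characteristic $p$,
\item $\OK$ is its valuation ring, $\pi_K$ a uniformizer, and $v$ the valuation on $\bar K$ with $v(\pi_K)=1$,
\item $P(x)=\sum P_kx^k\in\OK[x]$ is monic of degree $q=p^r>1$, with $P(0)=0$ and $P(x)\equiv x^q \bmod \pi_K$, and $P^n$ is its $n$th iterate,
\item the branch $(\alpha_n)_{n\geq0}$ is a sequence in $\bar K$, not identically zero, with $\alpha_0\in K$, $v(\alpha_0)\neq0$, and $P(\alpha_n)=\alpha_{n-1}$,
\item $K_n=K(\alpha_n)$, $K_\infty=\bigcup K_n$, and $v_n$ is the multiple of $v$ with $v_n(K_n^\times)=\Z$,
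\item $\Gamma=\Gal(\bar K/K)$ and $\Gamma_n=\Gal(\bar K/K_n)$,
\item $\Gamma^u$, for $u\geq0$, is the ramification subgroup in the upper numbering of~\cite{Serre},
\item $L[u]$ is the subfield of an extension $L/K$ fixed by $\Gamma^u$.
\end{enumerate}

The extension $L/K$ is \textit{arithmetically profinite} if $L[u]$ is finite over $K$ for every $u$. If it is also totally ramified, the distinct fields $L[u]$ form a chain
$$K=L^{(1)}\subsetneq L^{(2)}\subsetneq\cdots,$$
whose members are the \textit{elementary subfields} of $L$. Thus $L^{(j)}$ is the subfield fixed by the ramification group at the $j$th break. When $L/K$ is finite, the chain ends with $L$ itself. Sing uses Lubin's numbering~\cite{Lubin}, which is shifted by $1$ from Serre's. The shift affects neither (R3) nor the elementary subfields.

\section{Preliminaries}

Let $L/K$ be finite and totally ramified, with uniformizer $\pi$ and normalized valuation $v_L$. For $\sigma\in\Gamma$ and $t\geq0$, put
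$$i_L(\sigma)=v_L\left(\frac{\sigma\pi}{\pi}-1\right),\qquad
\phi_{L/K}(t)=\frac1{[L:K]}\sum_{\sigma}\min\{t,i_L(\sigma)\},$$
where the sum runs over the $K$-embeddings of $L$ in $\bar K$. The Hasse-Herbrand function $\phi_{L/K}$ is an increasing bijection of $[0,\infty)$, whose vertices lie over the finite positive values of $i_L$.

\begin{herbrand}
For all $t\geq0$, the subgroup of $\Gamma$ fixing $L[\phi_{L/K}(t)]$ is
$$\{\sigma\in\Gamma : i_L(\sigma)\geq t\}.$$
\end{herbrand}

See~\cite[IV, \S3]{Serre} for Galois extensions, and~\cite[Appendice]{Deligne} or~\cite{Lubin} for the theory in general.\footnote{The general case can also be read off from~\cite{Serre}. Take a finite Galois extension $M/K$ containing $L$, with group $G$, and let $H=\Gal(M/L)$. The proofs of Proposition 3 and Lemma 4 of Chapter IV do not use normality of $H$, and give $G_xH=\{\sigma\in G: i_L(\sigma)\geq t\}$ for $t=\phi_{M/L}(x)$. Counting cosets shows that $\phi_{L/K}\circ\phi_{M/L}$ and $\phi_{M/K}$ have the same slopes, so $G_x=G^{\phi_{L/K}(t)}$.}

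For the rest of this section we assume only (R1). Then $v_n=q^nv$ and $v(\alpha_n)=d/q^n$, where $d$ may have either sign. The minimal polynomial of $\alpha_n$ is $P^n(x)-\alpha_0$ over $K$, and $P(x)-\alpha_{n-1}$ over $K_{n-1}$. Recall that $i_n(\sigma)=v_n(\sigma\alpha_n/\alpha_n-1)$, which is infinite exactly when $\sigma\in\Gamma_n$. For $n\geq1$, let
\begin{equation}\label{EqnS}
S_n=\left\{v_n\left(\frac{\beta}{\alpha_n}-1\right) : P(\beta)=\alpha_{n-1},\ \beta\neq\alpha_n\right\}=i_n(\Gamma_{n-1}\setminus\Gamma_n).
\end{equation}

The first lemma says that $\alpha_n$ measures ramification as well as a uniformizer does.

\begin{lemma}\label{LemmaTame}
For all $\sigma\in\Gamma$, we have $i_n(\sigma)=i_{K_n}(\sigma)>0$.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer of $K_n$ and put $z=\sigma\pi/\pi$. If $z=1$, both sides are infinite, so suppose $z\neq1$. Every unit $w$ of $\mathcal O_{K_n}=\OK[\pi]$ is a polynomial in $\pi$ over $\OK$, so
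$$\sigma w/w\equiv1 \pmod{\pi(z-1)}$$
in the valuation ring of $\bar K$. Taking $w=\pi^{q^n}/\pi_K$ shows that $z^{q^n}$ reduces to $1$, and hence so does $z$. It follows that $(z^d-1)/(z-1)$ reduces to $d$, and is a unit. Taking $w=\alpha_n/\pi^d$ gives
$$\sigma\alpha_n/\alpha_n-1\equiv z^d-1\pmod{\pi(z-1)},$$
so the left side has the same valuation as $z-1$.
\end{proof}

The second lemma carries ramification numbers from one level to the next.

\begin{lemma}\label{LemmaTransport}
Let $n\geq1$ and $\sigma\in\Gamma$. If one of $i_{n-1}(\sigma)$ and $i_n(\sigma)$ is less than $\min S_n$, then they are equal.
\end{lemma}
\begin{proof}
Substitute $x=\sigma\alpha_n$ in $P(x)-\alpha_{n-1}=\prod_\beta(x-\beta)$. Since $v(\alpha_{n-1})=qv(\alpha_n)$ and $v_{n-1}=v_n/q$, we obtain
$$i_{n-1}(\sigma)=\frac1q\sum_\beta v_n\left(\frac{\sigma\alpha_n}{\alpha_n}-\frac{\beta}{\alpha_n}\right).$$
Each of the $q$ roots $\beta$ satisfies $v_n(\beta/\alpha_n-1)\geq\min S_n$. So if $i_n(\sigma)<\min S_n$, every term of the sum equals $i_n(\sigma)$, and so does their average. Otherwise every term is at least $\min S_n$, and so is their average.
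\end{proof}

The third lemma shows that no ramification subgroup fixes the whole branch.

\begin{lemma}\label{LemmaDeep}
If $u\geq0$ and $n\geq u+|d|$, then $\Gamma^u$ does not fix $\alpha_n$.
\end{lemma}
\begin{proof}
Let $t$ be the largest finite value of $i_n=i_{K_n}$. By Herbrand's theorem $K_n[\phi_{K_n/K}(t)]\neq K_n$, so it is enough to show that $\phi_{K_n/K}(t)\geq n-|d|$. Summing over the embeddings of $K_n$ other than the identity,
$$\phi_{K_n/K}(t)\ \geq\ \frac1{q^n}\sum_{\sigma\neq1}i_n(\sigma)
\ =\ v\left(\prod_{\sigma\neq1}\frac{\alpha_n-\sigma\alpha_n}{\alpha_n}\right)
\ =\ v\left(\frac{(P^n)'(\alpha_n)}{\alpha_n^{q^n-1}}\right).$$
As $\pi_K$ divides $P'$, the chain rule shows that $\pi_K^n$ divides $(P^n)'$ in $\OK[x]$. The last quotient is therefore a sum of terms $c_j\alpha_n^{-j}$ with $v(c_j)\geq n$ and $0\leq j<q^n$. Each has valuation at least $n-|d|$.
\end{proof}

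\section{Main Results}

Under (R1), the other two conditions are statements about the sets $S_n$. The $V-1$ slopes of $\NP_n$ are the distinct values of $-v(\beta-\alpha_n)$, for $\beta$ as in~(\ref{EqnS}). By Lemma~\ref{LemmaTame}, the vertices of $\phi_{K_n/K_{n-1}}$ lie over the elements of $S_n$. So (R2) and (R3) say exactly that
\begin{equation}\label{EqnHyp}
|S_n|=V-1\quad\text{and}\quad \max S_n<\min S_{n+1}\qquad\text{for all }n\geq1.
\end{equation}

\TheoremMain*
\begin{proof}
We first work in a finite level $K_m$. Let $1\leq n\leq m$ and $\sigma\in\Gamma_{n-1}\setminus\Gamma_n$. Then $i_n(\sigma)$ belongs to $S_n$, so it is smaller than every element of $S_{n+1},\dots,S_m$. Repeated use of Lemma~\ref{LemmaTransport} gives $i_n(\sigma)=i_{n+1}(\sigma)=\dots=i_m(\sigma)$. Hence
$$i_m(\Gamma_{n-1}\setminus\Gamma_n)=S_n\qquad\text{for }1\leq n\leq m,$$
while $i_m$ is infinite on $\Gamma_m$. As $t$ increases from $0$, the set $\{\sigma : i_m(\sigma)\geq t\}$ starts at $\Gamma$ and shrinks each time $t$ passes an element of $S_1\cup\dots\cup S_m$. By~(\ref{EqnHyp}), it equals $\Gamma_n$ after exactly $(V-1)n$ of these steps. By Lemma~\ref{LemmaTame} and Herbrand's theorem, the fixed fields of these sets are the elementary subfields of $K_m$, in order. Therefore
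\begin{equation}\label{EqnFinite}
K_n=K_m^{((V-1)n+1)}\qquad\text{for }0\leq n\leq m.
\end{equation}

To pass to $K_\infty$, we claim that
\begin{equation}\label{EqnLimit}
K_\infty[u]=K_n[u]\qquad\text{whenever $\Gamma^u$ does not fix $\alpha_n$.}
\end{equation}
Indeed, for $m\geq n$ both $K_m[u]$ and $K_n$ are elementary subfields of $K_m$, so one contains the other. As $\alpha_n\notin K_m[u]$, we must have $K_m[u]\subseteq K_n$. Taking the union over $m$ proves the claim.

By Lemma~\ref{LemmaDeep}, for each $u$ there is an $n$ to which~(\ref{EqnLimit}) applies. So every $K_\infty[u]$ is finite over $K$, and $K_\infty/K$ is arithmetically profinite. Finally, (\ref{EqnLimit}) shows that $K_\infty[u]=K_{n+1}[u]$ for as long as $K_{n+1}[u]\neq K_{n+1}$. The chains of elementary subfields of $K_\infty$ and $K_{n+1}$ thus agree up to and including $K_n$, whose position is given by~(\ref{EqnFinite}).
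\end{proof}

\begin{remark}
Given (R1), condition (R3) is also necessary for the $K_n$ to be elementary subfields. If $K_n=K_\infty[u]$, then $K_n=K_{n+1}[u]$, so $\Gamma_n=\{\sigma: i_{n+1}(\sigma)\geq t\}$ for some $t$. Each $\sigma\notin\Gamma_n$ then has $i_{n+1}(\sigma)<t\leq\min S_{n+1}$, and Lemma~\ref{LemmaTransport} gives $i_n(\sigma)<\min S_{n+1}$.
\end{remark}

\section{Applications}

\subsection{Prime degree and post-critically bounded polynomials.}

Recall that $P$ is \textit{post-critically bounded} if each of its critical points has bounded forward orbit. We no longer assume (R1)--(R3). The first step below, which also shows that $d$ exists, follows~\cite[Section 2]{Sing}. After that we need only the limit of the polygons $\NP_n$, and not the error terms.

\CorollaryMain*
\begin{proof}
\textit{Condition} (R1). All the $v(\alpha_n)$ have the same sign. If they are negative, then $v(\alpha_{n-1})=qv(\alpha_n)$ for all $n$. If they are positive, they are eventually finite and
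$$v(\alpha_{n-1})\geq\min\{qv(\alpha_n),\,v(\alpha_n)+1\}.$$
This forces $v(\alpha_n)\to0$, and then $v(\alpha_{n-1})=qv(\alpha_n)$ as soon as $qv(\alpha_n)<1$. In both cases, for large $n$ the nonzero integers $d_n=v_n(\alpha_n)$ satisfy $d_n=d_{n-1}e_n/q$, where $e_n\leq[K_n:K_{n-1}]\leq q$ is the ramification index. So $|d_n|$ is eventually nonincreasing, hence eventually constant, and from then on $e_n=q$. This gives (R1) over $K_N$ for large $N$.

\textit{Condition} (R2). For $1\leq j\leq q$, the coefficient of $x^j$ in $P(x+\alpha_n)-\alpha_{n-1}$ is $\sum_{k\geq j}\binom kjP_k\alpha_n^{k-j}$. Once $0<|v(\alpha_n)|<1/q$, the nonzero terms of this sum have distinct valuations modulo $\Z$. The valuation of the coefficient therefore tends to
$$\mu_j=\min_{j\leq k\leq q} v\left(\binom kjP_k\right).$$
Here $\mu_1>0$ and $\mu_q=0$. The identity $j\binom kj=k\binom{k-1}{j-1}$ and the term $k=q$ give
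$$\mu_1-v(j)\ \leq\ \mu_j\ \leq\ v\binom qj=v(q)-v(j).$$
If $P$ is post-critically bounded, its critical points are integral, since points of negative valuation have unbounded orbits. The monic polynomial $P'/q$ is then integral, so $\mu_1=v(q)$ and $\mu_j=v(q)-v(j)$ for all $j$. If instead $q=p$, then $\mu_j\geq\mu_1$ for $j<p$. In either case, with $c=\mu_1/r$,
$$\mu_{p^k}=c(r-k)\quad(0\leq k\leq r),\qquad \mu_j\geq\mu_{p^k}\quad(p^k<j<p^{k+1}\leq q).$$
So the lower convex hull of the points $(j,\mu_j)$ has its vertices over $1,p,\dots,p^r$, and all the other points lie strictly above it. Its slopes are $-\lambda_1,\dots,-\lambda_r$, where $\lambda_k=c/(p^k-p^{k-1})$. This configuration survives small changes in the heights of the points. Hence $\NP_n$ has exactly $r+1$ vertices for large $n$, and its slopes tend to the $-\lambda_k$.

\textit{Condition} (R3). The elements of $S_n/v_n(\pi_K)$ are the numbers $\lambda-v(\alpha_n)$, where $-\lambda$ is a slope of $\NP_n$. They tend to the $\lambda_k$. Since $v_{n+1}=qv_n$ for large $n$,
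$$\frac{\min S_{n+1}}{\max S_n}\longrightarrow\frac{q\lambda_r}{\lambda_1}=p>1.$$

Thus, for large $N$, the branch $(\alpha_{N+n})_{n\geq0}$ satisfies (R1)--(R3) over $K_N$ with $V=r+1$, and Theorem~\ref{TheoremMain} applies. As $K_N/K$ is finite and $K_\infty/K_N$ is arithmetically profinite, so is $K_\infty/K$, by~\cite[Proposition 1.2.3]{Wintenberger}.
\end{proof}

\subsection{Sample calculation.}

Consider Berger's example~\cite{Berger}, also discussed in~\cite{Sing}: $K=\Q_3$, $P(x)=x^3+6x^2+9x$, and $\alpha_0=-3$. Each $P^n(x)-\alpha_0$ is Eisenstein, so (R1) holds with $d=1$. For $n\geq1$,
$$P(x+\alpha_n)-\alpha_{n-1}=x^3+3(\alpha_n+2)x^2+3(\alpha_n+1)(\alpha_n+3)x,$$
whose Newton polygon is a single segment of slope $-(1+3^{-n})/2$. Hence $S_n=\{(3^n-1)/2\}$, so~(\ref{EqnHyp}) holds with $V=2$, and $K_n=K_\infty^{(n+1)}$ for all $n$.

\end{document}
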